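\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Short proofs for zonoids and Courtade's conjecture]{Volume and Projection Inequalities:\\ Short Proofs for Zonoids and Courtade's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch. The first says that all volume polynomials of $m$ segments in $\R^n$ are Rayleigh exactly when $\min\{n,m-n\}\le3$. Our proof includes the three-dimensional case, and its counterexample needs no table of minors.

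The second says that Courtade's conjecture fails for zonoids in every dimension $n\ge3$. We obtain this in all dimensions at once from a large cube and a perturbed ball. For $n\ge4$, a single bump function gives two zonoids that add up to a ball and violate the conjecture at every common dilation, not only at large ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proofs of the two principal theorems of \cite{FHMNWZ}. Both concern analogues for volume of the Pl\"unnecke--Ruzsa inequality. Bobkov and Madiman \cite{BM} showed that convex bodies in $\R^n$ satisfy $|A||A+B+C|\le3^n|A+B||A+C|$, and the question is when the factor $3^n$ can be removed.

We write $|K|$ for the volume of $K\subset\R^n$, $|K|_k$ for $k$-dimensional volume, $h_K$ for the support function, $P_E$ for the orthogonal projection onto $E$, and $B_2^n$ for the Euclidean unit ball. Zonotopes are finite sums of segments, and zonoids are their limits. A zonotope is \emph{generated by} $v_1,\dots,v_m$ if it is a translate of $Z_x=\sum_i x_i[0,v_i]$ for some $x\in\R_+^m$.

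\subsection{Log-submodularity and the Rayleigh property}

\begin{conj}[\cite{FMZ,FMMZ}]\label{conj:sub}
Zonoids $A,B,C\subset\R^n$ satisfy
\begin{equation}\label{eq:sub}
|A|\,|A+B+C|\le|A+B|\,|A+C|.
\end{equation}
\end{conj}

This was proved for $n\le3$ in \cite{FMMZ}. It was disproved for $n\ge4$ in \cite{FHMNWZ} and, independently, by Skorupinski \cite{S}. Its exact range of validity is expressed through the \emph{zonotope volume polynomial}
\begin{equation}\label{eq:vol}
f(x)=|Z_x|=\sum_{|I|=n}|\det(v_i)_{i\in I}|\prod_{i\in I}x_i .
\end{equation}

\begin{definition}
The polynomial $f$ is \emph{Rayleigh} if $\partial_if\,\partial_jf\ge f\,\partial_{ij}f$ on $\R_+^m$ whenever $i\ne j$.
\end{definition}

\begin{theorem}[\cite{FHMNWZ}]\label{thm:threshold}
Let $m\ge n$. Each of the following statements about $\R^n$ is true if $\min\{n,m-n\}\le3$, and false otherwise.
\begin{enumerate}[label=\textup{(\arabic*)}]
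\item The volume polynomial of any $m$ segments is Rayleigh.
\item Inequality \eqref{eq:sub} holds whenever $A,B,C$ are generated by the same $m$ vectors.
\item If $A,B$ are generated by the same $m-1$ vectors, $|A|>0$ and $u\in\s^{n-1}$, then
\[
\frac{|A|}{|P_{u^\perp}A|_{n-1}}\le\frac{|A+B|}{|P_{u^\perp}(A+B)|_{n-1}}.
\]
\item If $A$ is generated by $m-2$ vectors and $u,v$ are orthonormal, then
\[
|A|\,|P_{\{u,v\}^\perp}A|_{n-2}\le|P_{u^\perp}A|_{n-1}\,|P_{v^\perp}A|_{n-1}.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{FHMNWZ} quotes the case $n=3$ from \cite{FMMZ} and transfers it to $m-n\le3$ by dual polynomials and Gale duality. Averkov, von Dichter and Soprunov \cite{ADS} found this duality independently.

Our proof of the positive half condenses known ideas. The reduction to $0/1$ data is due to Averkov and Soprunov \cite{AS}; we use the layer-cake formula in place of their polyhedral subdivisions. Applying Cauchy--Binet to minors in $\{0,\pm1\}$ appears in \cite{S}, and \cite{ADS} contains a proof, by probability and matrix inequalities, of a generalization of Lemma~\ref{lem:three}. Duality enters only as one change of basis.

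For the negative half, the counterexamples in \cite{FHMNWZ,S} each rest on evaluating at least seventy minors. We give a symmetric example whose four volumes can be read off directly.

\subsection{Courtade's conjecture}

\begin{conj}[Courtade; see \cite{FMMZ}]\label{conj:courtade}
Convex bodies $B,C\subset\R^n$ satisfy
\begin{equation}\label{eq:courtade}
(|B|\,|C|)^{1/n}+(|B_2^n|\,|B_2^n+B+C|)^{1/n}\le|B_2^n+B|^{1/n}|B_2^n+C|^{1/n}.
\end{equation}
\end{conj}

The planar case holds by \cite{FMMZ}. The counterexample in \cite{Sra} concerns the version in which an arbitrary body replaces $B_2^n$.

\begin{theorem}\label{thm:courtade}
For every $n\ge3$, inequality \eqref{eq:courtade} fails for a pair of zonoids, one of which is a cube. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there are an unconditional zonotope $B\subset\R^3$ with six generators and a quarter-turn $R$ such that \eqref{eq:courtade} fails for $tB,tRB$ for all large $t$;
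\item for every $n\ge4$ there are zonoids $B,C$ with $B+C=2B_2^n$ such that \eqref{eq:courtade} fails for $tB,tC$ for all $t>0$.
\end{enumerate}
\end{theorem}

This is the theorem of \cite[Section~4.2]{FHMNWZ} with two additions: the cube, and all $t>0$ rather than large $t$ in (ii).

The first assertion follows from one second-order expansion, independent of (i) and (ii). For (ii) we keep the idea of \cite{FHMNWZ} of perturbing the ball in two opposite directions and examining the fourth-order term. There, the proof passes through a surface-area inequality, Funk--Hecke multipliers, exact integrals on $\s^3$, a transfer to higher dimensions and Poisson smoothing. Concentrating the perturbation in a thin band removes all of these steps.

Part (i) is a numerical statement, and we have no new example for it. To keep the theorem complete, we verify the zonotope of \cite{FHMNWZ} by a shortened form of their computation. The further examples and the strong projection inequality treated in \cite{FHMNWZ} are not considered here.

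Sections~\ref{sec:positive} and~\ref{sec:negative} prove the two halves of Theorem~\ref{thm:threshold}. Section~\ref{sec:courtade}, which can be read separately, proves Theorem~\ref{thm:courtade}.

\section{The Rayleigh property in small degree or codegree}\label{sec:positive}

For $A=\sum_{k=1}^N[0,a_k]\subset\R^n$ and $u,v\in\R^n$, write $a_I=(a_k)_{k\in I}$ and set
\[
A_u=\sum_{|I|=n-1}|\det(u,a_I)|,\qquad A_{uv}=\sum_{|I|=n-2}|\det(u,v,a_I)|.
\]
By \eqref{eq:vol}, for $s,t\ge0$,
\begin{equation}\label{eq:expand}
|A+s[0,u]+t[0,v]|=|A|+sA_u+tA_v+stA_{uv}.
\end{equation}
For orthonormal $u,v$ we have $A_u=|P_{u^\perp}A|_{n-1}$ and $A_{uv}=|P_{\{u,v\}^\perp}A|_{n-2}$. All of Theorem~\ref{thm:threshold} comes down to the inequality
\begin{equation}\label{eq:key}
|A|\,A_{uv}\le A_uA_v .
\end{equation}
Applying a linear map $L$ to $A,u,v$ multiplies these four numbers by $|\det L|$. Replacing $A,u,v$ by $A\times[0,1]$, $(u,0)$, $(v,0)$ leaves them unchanged.

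For $x,y,z\in\R^N$, let $\|x\wedge y\wedge z\|$ be the sum of the absolute values of the $3\times3$ minors of the matrix with rows $x,y,z$. Define $\|x\wedge z\|$ and $\|z\|$ in the same way, using $2\times2$ and $1\times1$ minors.

\begin{lemma}[\cite{FMMZ}]\label{lem:three}
For all $x,y,z\in\R^N$,
\[
\|z\|\,\|x\wedge y\wedge z\|\le\|x\wedge z\|\,\|y\wedge z\|.
\]
\end{lemma}

\begin{proof}
By continuity, sign changes of columns and homogeneity, we may assume that all $z_k>0$ and $\sum z_k=1$. Regard $X_k=x_k/z_k$ and $Y_k=y_k/z_k$ as random variables under the probability $z$. The claim is $T(X,Y)\le D(X)D(Y)$, where
\begin{align*}
D(X)&=\sum_{i<j}z_iz_j|X_j-X_i|,\\
T(X,Y)&=\sum_{i<j<k}z_iz_jz_k\bigl|(X_j-X_i)(Y_k-Y_i)-(X_k-X_i)(Y_j-Y_i)\bigr|.
\end{align*}

Suppose first that $X,Y$ take values in $\{0,1\}$. Three vertices of the unit square span area $0$ or $1/2$. Hence every absolute value above is $0$ or $1$, and equals its square. By Cauchy--Binet, $D(X)$ and $T(X,Y)$ are then the Gram determinants of $(1,X)$ and $(1,X,Y)$ in $L^2(z)$. Thus
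\[
T(X,Y)=\Var X\Var Y-\Cov(X,Y)^2\le\Var X\Var Y=D(X)D(Y).
\]

In general, let $X^s=\mathbf 1_{\{X>s\}}$ and $Y^t=\mathbf 1_{\{Y>t\}}$. Then $X_j-X_i=\int_\R(X^s_j-X^s_i)\,ds$. The integrand does not change sign, so $D(X)=\int_\R D(X^s)\,ds$. The same holds for $Y$, and the triangle inequality gives
\[
T(X,Y)\le\iint T(X^s,Y^t)\,ds\,dt\le\iint D(X^s)D(Y^t)\,ds\,dt=D(X)D(Y).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:key}
Inequality \eqref{eq:key} holds if $n\le3$ or $N\le n+1$.
\end{prop}

\begin{proof}
We may assume that $|A|>0$ and that $u,v$ are independent, since otherwise the left side vanishes.

If $n\le3$, the two invariances above reduce us to $n=3$, $u=e_1$, $v=e_2$. Then \eqref{eq:key} is Lemma~\ref{lem:three} for the rows $x,y,z$ of $(a_1\cdots a_N)$.

If $N\le n+1$, add zero generators so that $N=n+1$. Append a last row to $(a_1\cdots a_N)$ to obtain a square matrix $M$ of determinant $1$. Define $x,y,z\in\R^{n+1}$ by
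\[
Mx=(u,0),\qquad My=(v,0),\qquad Mz=e_{n+1}.
\]
Multiplying by $M$ and expanding along the column $e_{n+1}$ gives
\[
|\det(x,y,z,e_I)|=|\det(u,v,a_I)|,\qquad |I|=n-2.
\]
The left side is the absolute minor of $x,y,z$ on the complement of $I$. Therefore $A_{uv}=\|x\wedge y\wedge z\|$. In the same way $A_u=\|x\wedge z\|$, $A_v=\|y\wedge z\|$ and $|A|=\|z\|$, so \eqref{eq:key} is again Lemma~\ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} when $\min\{n,m-n\}\le3$]
Proposition~\ref{prop:key} applies with $N=m-2$, which gives (4). For $i\ne j$, formula \eqref{eq:expand} with $A=\sum_{k\ne i,j}[0,x_kv_k]$ yields
\begin{equation}\label{eq:rayleigh}
\partial_if\,\partial_jf-f\,\partial_{ij}f=A_{v_i}A_{v_j}-|A|\,A_{v_iv_j}.
\end{equation}
Hence the proposition also gives (1).

For (2), write $A=Z_x$, $B=Z_y$, $C=Z_z$. We may assume $f(x)>0$. By (1) and $\partial_{ii}f=0$, all second partial derivatives of $\log f$ are nonpositive on $x+\R_+^m$. So $\partial_s\partial_t\log f(x+sy+tz)\le0$, and integration over $[0,1]^2$ gives \eqref{eq:sub}.

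Finally, (3) is (2) with $C=[0,u]$, because $|K+[0,u]|=|K|+|P_{u^\perp}K|_{n-1}$.
\end{proof}

\section{A symmetric counterexample to the volume and projection inequalities}\label{sec:negative}

In $\R^4$, let
\[
A=\sum_{k=1}^3\bigl(2[0,e_k]+[0,e_k+e_4]\bigr),\qquad u=e_4,\qquad v=(1,1,1,1).
\]
Modulo $2$, the eight $0/1$ vectors used here represent the matroid $S_8$ of Seymour and Welsh \cite{SW}. Configurations of lines through a common point are a known source of positive correlation \cite{CW,HSW}, and the first example in \cite{FHMNWZ} is also of this type.

\begin{proof}[Proof of Theorem~\ref{thm:threshold} when $\min\{n,m-n\}>3$]
Call $\{2e_k,\,e_k+e_4\}$ the $k$th pair of generators. Its exterior product is $2e_k\wedge e_4$. So a determinant vanishes if it contains two whole pairs, or a whole pair and $u$. If it contains $u$ or one whole pair, we may delete $e_4$ from the other columns. Summing over the choice of one member from another pair then contributes a factor $2+1=3$. It follows that
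\begin{align*}
|A|&=3\cdot2\cdot3^2=54&&\text{(a whole pair, and one member of each other pair)},\\
A_u&=3^3=27&&\text{(one member of each pair)},\\
A_{uv}&=3\cdot3^2=27&&\text{(one member of each of two pairs)}.
\end{align*}
In $A_v$, the terms with a whole pair and one member of another pair contribute $6\cdot2\cdot3=36$. The remaining terms take one member of each pair. If $j$ of these members have the form $e_k+e_4$, the absolute determinant is $2^{3-j}|1-j|$. Hence
\[
A_v=36+\sum_{j=0}^3\binom3j2^{3-j}|1-j|=36+(8+0+6+2)=52 .
\]
Since $54\cdot27>27\cdot52$, inequality \eqref{eq:key} fails.

Make $u,v$ orthonormal by a linear map, take the product with $[0,1]^{n-4}$, and add $m-n-4$ generators with coefficient zero. We obtain a full-dimensional $A\subset\R^n$, generated by $m-2$ vectors, with $|A|A_{uv}>A_uA_v$. This contradicts (4). By \eqref{eq:rayleigh}, adjoining $u,v$ to the generators contradicts (1). By \eqref{eq:expand}, statements (2) and (3) with $B=[0,v]$ and $C=[0,u]$ both reduce to \eqref{eq:key}, so they fail too.
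\end{proof}

\section{The failure of Courtade's conjecture}\label{sec:courtade}

Let $\mu$ be the uniform probability measure on $\s^{n-1}$, and let $\varphi$ be a smooth even function on $\s^{n-1}$. We use two classical facts.

First, there is an even continuous function $\rho$ with $\varphi(u)=\int|\langle u,v\rangle|\rho(v)\,d\mu(v)$; see \cite[Section~3.5]{Sch}. The function $1$ has such a representation with a positive constant density. Therefore, for small $|s|$, there is a zonoid $K_s$ with
\[
h_{K_s}=1+s\varphi .
\]

Second, put $Q=\nabla^2\varphi+\varphi I$, where $\nabla^2$ is the spherical Hessian. For small $|s|$, the surface area measure of $K_s$ has density $\det(I+sQ)$ with respect to spherical Lebesgue measure. The derivative of $|K_s|$ is the integral of $\varphi$ against this measure; see \cite[Section~2.5 and Chapter~5]{Sch}.

Thus $p(s)=|K_s|/|B_2^n|$ satisfies $p'(s)=n\int\varphi\det(I+sQ)\,d\mu$. That is,
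\begin{equation}\label{eq:coeff}
p(s)=1+\sum_{j=1}^na_js^j,\qquad a_j=\frac nj\int\varphi\,\sigma_{j-1}(Q)\,d\mu,
\end{equation}
where $\sigma_k(Q)$ is the $k$th elementary symmetric function of the eigenvalues of $Q$. In particular, integrating by parts,
\begin{equation}\label{eq:a12}
a_1=n\int\varphi\,d\mu,\qquad a_2=\frac n2\int\bigl((n-1)\varphi^2-|\nabla\varphi|^2\bigr)\,d\mu .
\end{equation}

\subsection{A counterexample in every dimension $n\ge3$}

To first order, a large cube sees only the values $\varphi(\pm e_i)$. For $n\ge3$ these values can be raised at almost no cost in $a_2$, because points of $\s^{n-1}$ have zero capacity. The same effect is familiar from the stability theory of the isoperimetric inequality \cite{F}.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:courtade}]
Suppose that $\int\varphi\,d\mu=0$, and put $\tau=\sum_{i=1}^n\varphi(e_i)$. For small $s>0$ take
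\[
B=K_s,\qquad C=s^{-1}[-1,1]^n .
\]
The body $B_2^n+B=2K_{s/2}$ has support function $2+s\varphi$. Keeping the first two terms of the mixed-volume expansion gives
\[
|C+2K_{s/2}|\ge|C|\Bigl(1+s\sum_{i=1}^n\bigl(2+s\varphi(e_i)\bigr)\Bigr)=|C|\,(1+2ns+\tau s^2).
\]
Also $|B_2^n+C|\le(1+s)^n|C|$, since $B_2^n\subset sC$. After division by $(|B_2^n||C|)^{1/n}$, inequality \eqref{eq:courtade} would therefore imply
\[
p(s)^{1/n}+(1+2ns+\tau s^2)^{1/n}-2(1+s)\,p(s/2)^{1/n}\le0 .
\]
As $a_1=0$, the left side equals
\[
\frac{s^2}{n}\Bigl(\tau+\frac{a_2}2-2n(n-1)\Bigr)+O(s^3).
\]
It suffices to find $\varphi$ with $\tau+a_2/2>2n(n-1)$.

We use the standard logarithmic cutoff. Let $d$ be the spherical distance to $\{\pm e_1,\dots,\pm e_n\}$. Fix a smooth $\eta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ let $\chi=\eta(\log d/\log\delta)$. This is a smooth even function, equal to $1$ where $d\le\delta^2$ and to $0$ where $d\ge\delta$. Since $n\ge3$,
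\[
\int|\nabla\chi|^2d\mu=O\Bigl(\frac1{\log^2\delta}\int_{\delta^2}^{\delta}r^{n-4}\,dr\Bigr)=O\Bigl(\frac1{|\log\delta|}\Bigr).
\]
Take $\varphi=2n(\chi-\int\chi\,d\mu)$. As $\delta\to0$, we have $\tau\to2n^2$, and $a_2\to0$ by \eqref{eq:a12}. Fix $\delta$ so small that $\tau+a_2/2>2n(n-1)$. Then $B,C$ violate \eqref{eq:courtade} for all small $s>0$.
\end{proof}

\subsection{The quarter-turn example in dimension three}

\begin{proof}[Proof of Theorem~\ref{thm:courtade}\textup{(i)}]
Following \cite{FHMNWZ}, let $b_1,\dots,b_6$ be the vectors $(6,\pm2,\pm2)$ and $(5,0,\pm3)$. Put $B=\sum_k[-b_k/2,b_k/2]$ and $Rx=(-x_2,x_1,x_3)$. Then
\[
h_B(x)=\sum_{\pm,\pm}|3x_1\pm x_2\pm x_3|+\max\{5|x_1|,3|x_3|\}.
\]
So $B$ is unconditional, $h_{RB}(x)=h_B(x_2,x_1,x_3)$, and $R$ exchanges $B$ and $RB$.

Let $V=|B|$ and $W=|B+RB|$, and let $S$ be the surface area of $B$. For the pair $tB,tRB$, the left side of \eqref{eq:courtade} is at least $t^2V^{2/3}+t(4\pi W/3)^{1/3}$. By Steiner's formula, the right side is $t^2V^{2/3}+\frac23tSV^{-1/3}+O(1)$ as $t\to\infty$. It is thus enough to check that $2S^3<9\pi VW$.

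Up to the signs of their coordinates, the fifteen vectors $x=b_i\times b_j$, $i<j$, are as follows.
\[
\begin{array}{c|c|c|c|c}
x&\text{multiplicity}&|x|\le&h_B(x)&h_{RB}(x)\\\hline
(8,24,0)&2&25.3&136&408\\
(8,0,24)&2&25.3&168&168\\
(0,24,24)&2&34&168&408\\
(6,8,10)&4&14.15&102&136\\
(6,28,10)&4&30.35&142&476\\
(0,30,0)&1&30&120&510
\end{array}
\]
We have $\sum_k|\det(b_i,b_j,b_k)|=2h_B(b_i\times b_j)$, and likewise for $RB$. The two mixed terms of $W$ are equal because $R$ exchanges the bodies. Summing over the fifteen vectors, \eqref{eq:vol} gives
\[
V=\tfrac23\sum h_B(x)=1360,\qquad W=2V+4\sum h_{RB}(x)=22424,
\]
while $S=2\sum|x|<755$. Using $\pi>3.14$, we get $2S^3<8.61\cdot10^8<9\pi VW$.
\end{proof}

\subsection{Zonoids adding up to a ball in dimensions $n\ge4$}

We always have $K_s+K_{-s}=2B_2^n$. For such pairs, Courtade's inequality is a monotonicity statement about the even analytic function
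\[
G(s)=\bigl(p(s)p(-s)\bigr)^{1/n}=1+g_2s^2+g_4s^4+\cdots .
\]

\begin{lemma}\label{lem:monotone}
If $g_4>0$ and $s>0$ is small enough, then $tK_s,tK_{-s}$ violate \eqref{eq:courtade} for every $t>0$.
\end{lemma}

\begin{proof}
Put $r=ts/(1+t)$, so that $0<r<s$. Comparing support functions,
\[
B_2^n+tK_{\pm s}=(1+t)K_{\pm r},\qquad B_2^n+tK_s+tK_{-s}=(1+2t)B_2^n .
\]
Hence \eqref{eq:courtade} reads $t^2G(s)+1+2t\le(1+t)^2G(r)$. Subtract $(1+t)^2$ and divide by $t^2s^2=(1+t)^2r^2$ to obtain
\[
\frac{G(s)-1}{s^2}\le\frac{G(r)-1}{r^2}.
\]
But $(G(s)-1)/s^2=g_2+g_4s^2+\cdots$ is strictly increasing on some interval $(0,s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:courtade}\textup{(ii)}]
Expanding $G$ gives
\[
ng_4=2a_4-2a_1a_3+a_2^2-\frac{n-1}{2n}(2a_2-a_1^2)^2 .
\]
We construct $\varphi$, depending on a small $\varepsilon>0$, such that
\begin{equation}\label{eq:goal}
a_1,a_2,a_3=O(\varepsilon),\qquad a_4=c\,\varepsilon+O(\varepsilon^2)\quad\text{with }c>0 .
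\end{equation}
Then $ng_4=2c\varepsilon+O(\varepsilon^2)$ is positive for small $\varepsilon$. Fixing such an $\varepsilon$, Lemma~\ref{lem:monotone} gives the theorem with $B=K_s$ and $C=K_{-s}$.

Write points of $\s^{n-1}$ as $(\cos\theta\,\xi,\sin\theta\,\zeta)$, with $\xi\in\s^1$, $\zeta\in\s^{n-3}$ and $0\le\theta\le\pi/2$. Under $\mu$, the angle $\theta$ has density $w(\theta)=(n-2)\cos\theta\sin^{n-3}\theta$. If $\Phi$ is smooth with compact support in $(0,\pi/2)$, then $\varphi=\Phi(\theta)$ is smooth and even. The metric is $d\theta^2+\cos^2\theta\,d\xi^2+\sin^2\theta\,d\zeta^2$, so the eigenvalues of $Q$ are
\[
\Phi+\Phi'',\qquad\Phi-\Phi'\tan\theta,\qquad\Phi+\Phi'\cot\theta\quad(n-3\text{ times}).
\]
Choose $\theta_0<\pi/2$ so close to $\pi/2$ that the second elementary symmetric function of $-\tan\theta_0$ and $n-3$ copies of $\cot\theta_0$ is negative:
\[
\kappa=\binom{n-3}2\cot^2\theta_0-(n-3)<0 .
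\]
This is possible because $n\ge4$. Fix a nonzero smooth function $\psi$ supported in $[-1,1]$, and set
\[
\Phi(\theta)=\varepsilon\,\psi(y),\qquad y=(\theta-\theta_0)/\varepsilon .
\]
Then $\varphi=O(\varepsilon)$, and $\varphi$ is supported in a band of measure $O(\varepsilon)$. Up to errors $O(\varepsilon)$, the eigenvalues of $Q$ are
\[
\psi''(y)/\varepsilon,\qquad-\psi'(y)\tan\theta_0,\qquad\psi'(y)\cot\theta_0\quad(n-3\text{ times}).
\]
Only the first is unbounded as $\varepsilon\to0$, and it occurs at most once in each monomial of $\sigma_k(Q)$. Hence $\varphi\,\sigma_k(Q)=O(1)$ for every $k$, and $a_j=O(\varepsilon)$ by \eqref{eq:coeff}. For $k=3$ we get, more precisely,
\[
\varphi\,\sigma_3(Q)=\kappa\,\psi\,\psi''(\psi')^2+O(\varepsilon).
\]
Substituting $\theta=\theta_0+\varepsilon y$ in \eqref{eq:coeff} and integrating by parts,
\begin{align*}
a_4&=\frac n4\,\kappa\,w(\theta_0)\,\varepsilon\int_\R\psi\,\psi''(\psi')^2\,dy+O(\varepsilon^2)\\
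&=-\frac n{12}\,\kappa\,w(\theta_0)\,\varepsilon\int_\R(\psi')^4\,dy+O(\varepsilon^2).
\end{align*}
Since $\kappa<0$, this proves \eqref{eq:goal}.
\end{proof}

\end{document}
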